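\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\dvol}{\,d\!\operatorname{vol}}

\title[Periodic Schr\"odinger flows]
{Periodic Schr\"odinger flows into closed K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct nonstationary time-periodic solutions of the
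Schr\"odinger map flow into K\"ahler manifolds that need not have
any symmetry. Suppose that the closed source has a nonzero Killing
field. If it is a surface, then for every closed K\"ahler target
each positive energy level carries infinitely many periodic orbits.
If the target is negatively curved, then in every source dimension
a homotopy class contains a periodic orbit of a given energy exactly
when that energy exceeds the minimum in the class. For general
targets and dimensions, we find periodic orbits on all low energy
levels. This last result also holds for an arbitrary closed source
if the target has a nontrivial Killing field with a zero. In
particular, the existence problem of Ding and Yin for positive
K\"ahler--Einstein targets has an affirmative answer whenever
either manifold has a continuous symmetry. The speed of rotation
of our solutions arises as a Lagrange multiplier relating the
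energy to the mean symplectic area of a family of loops.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Schr\"odinger flow of maps from a Riemannian manifold \((M,g)\)
to a K\"ahler manifold \((N,h,J)\), introduced by Ding--Wang
\cite{DW98} and Terng--Uhlenbeck \cite{TU06}, is the Hamiltonian
flow of the energy
\[
 E(u)=\frac12\int_M|du|^2\dvol_g .
\]
In terms of the tension field \(\tau\), its equation is
\begin{equation}\label{eq:SF}
 \partial_tu=J\tau(u).
\end{equation}
For \(N=S^2\) this is the Heisenberg ferromagnet. The stationary
solutions are the harmonic maps. By a \emph{periodic orbit} we mean
a smooth solution on \(\RR\times M\) that is periodic in \(t\) and
not stationary. Solutions that differ by a time translation are
counted as one orbit.

Ding--Yin \cite{DY06} proposed the problem of finding periodic
orbits when the target is K\"ahler--Einstein with positive scalar
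curvature; see also \cite[Section~1]{SW11}. Their method is to move
a fixed map by a one-parameter group of holomorphic isometries of
\(N\), and it gave solutions into the round two-sphere from surfaces
with symmetry. Other work on periodic and rotating solutions
\cite{GS02,Yin06,MS19}, including the recent papers
\cite{SV26,Wei26,CH26}, likewise uses rotations of the target.
A K\"ahler--Einstein cubic surface has no Killing fields, and
neither does a K3 surface or a curve of genus at least two.

Song--Sun--Wang \cite{SSW13} allowed isometries of the source in
the ansatz, and obtained examples from magnetic curves. In higher
dimensions the resulting elliptic system is the magnetic map
equation of Inoguchi--Munteanu \cite{IM14}, with a Killing field as
drift. The existence results of \cite{BLT25} concern projections of
harmonic maps into principal bundles, for which the drift is not
prescribed. Apart from solutions that factor through a curve, we
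know of no earlier existence theorem for periodic orbits with a
general target.

We prove such theorems here, with prescribed energy. Throughout,
\(M\) and \(N\) are smooth, closed, connected, and of positive
dimension. A nonzero Killing field on \(M\) yields an effective
isometric circle action, and \(\ZZ_m\) denotes the subgroup of order
\(m\) of the circle.

\begin{theorem}[Arbitrary K\"ahler targets]\label{thm:surface}
Let \(M\) be a Riemannian surface with an effective isometric
circle action, and let \(N\) be a K\"ahler manifold. There is a
constant \(C\) with the following property. For every
\(\Lambda>0\) and every integer \(m\ge C\Lambda\), equation
\eqref{eq:SF} has a \(\ZZ_m\)-invariant periodic orbit of energy
\(\Lambda\) and period at most \(Cm^{-2}\). In particular, every
positive energy level carries infinitely many periodic orbits.
\end{theorem}

The source may be any sphere or torus of revolution, or a
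nonorientable quotient. There is no condition on the curvature,
topology or isometry group of \(N\). Integrability of \(J\) is not
used either, so the theorem holds for every closed symplectic
manifold with a compatible almost complex structure.

In negative curvature we can treat all source dimensions and
determine exactly which homotopy classes and energies occur. For
\(\mathfrak h\in[M,N]\), put
\(E_*(\mathfrak h)=\inf\{E(\phi):\phi\in\mathfrak h\}\).

\begin{theorem}[Existence criterion in negative curvature]
\label{thm:negative}
Let \(M\) have an effective isometric circle action, and let \(N\)
be K\"ahler with negative sectional curvature. A class
\(\mathfrak h\in[M,N]\) contains a periodic orbit of energy
\(\Lambda\) if and only if \(\Lambda>E_*(\mathfrak h)\). If the
maps in \(\mathfrak h\) send the circle orbits to contractible
loops, then each of these levels contains infinitely many periodic
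orbits in \(\mathfrak h\).
\end{theorem}

The mechanism is visible for a spin wave on a flat torus. The map
\(\phi=(\sin\vartheta\,e^{im\theta},\cos\vartheta)\) into \(S^2\)
satisfies
\begin{equation}\label{eq:wave}
 \tau(\phi)=c\,J\,d\phi(X)
\end{equation}
with \(X=\partial_\theta\) and \(c=m\cos\vartheta\), so it evolves
by translation along \(X\). Its energy is proportional to
\(m^2\sin^2\vartheta\). Any energy can therefore be reached with a
small latitude, provided that it is covered often enough. Only a
small part of the target is involved.

In general, \eqref{eq:wave} says that the differential of \(E\) is
\(c\) times that of the mean symplectic area of the loops
\(\phi(S^1\cdot x)\). For a single curve on a surface, Jost--Zhu
\cite{JZ26} combine an area constraint on short loops with repeated
traversal to construct coupled Dirac-harmonic maps, and they use
area relative to a closed geodesic in negative curvature. We use
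both devices for families of loops. Two new difficulties arise.
First, small energy does not keep all the loops of an \(H^1\) map
short. We therefore truncate the area around a moving center, and
show afterwards that the truncation is inactive. Second, in higher
dimensions the problem is supercritical. There we use a heat flow
whose drift is switched off as the energy approaches \(\Lambda\).

The solutions of Theorem~\ref{thm:surface} lift to some sources of
higher dimension.

\begin{corollary}[Fibrations over surfaces]\label{cor:fibration}
Suppose that \(M\) admits a Riemannian submersion with minimal
fibers onto a surface with a nonzero Killing field. Then, for every
K\"ahler target, every positive energy level carries infinitely
many periodic orbits. This applies to the round three-sphere and
to all flat tori of dimension at least two.
\end{corollary}

At low energy no restriction on dimension or curvature is needed,
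and the symmetry may belong to either manifold.

\begin{theorem}[Low energy levels]\label{thm:low}
Let \(N\) be K\"ahler. Assume that either
\begin{itemize}
\item[(a)] \(M\) has a nonzero Killing field, or
\item[(b)] \(N\) has a nonzero Killing field that vanishes
somewhere.
\end{itemize}
For every integer \(\ell\ge1\) there is \(\Lambda_\ell>0\) such
that each energy level in \((0,\Lambda_\ell)\) carries at least
\(\ell\) null-homotopic periodic orbits.
\end{theorem}

A positive K\"ahler--Einstein manifold has \(b_1=0\), so its
Killing fields are Hamiltonian and have zeros. Periodic orbits
thus exist in the setting of Ding--Yin as soon as one of the two
manifolds has a nonzero Killing field. When neither has one, the
problem remains open outside the situation of
Corollary~\ref{cor:fibration}. We also leave open whether the
restriction on the energy in Theorem~\ref{thm:low} can be removed.

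\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} reduces the problem to an elliptic system
and recalls a regularity theorem.
Sections~\ref{sec:surface}, \ref{sec:negative} and \ref{sec:low}
prove Theorems~\ref{thm:surface}, \ref{thm:negative} and
\ref{thm:low}, respectively.

\section{Notation and preliminary results}\label{sec:prelim}

The K\"ahler form is \(\omega(v,w)=h(Jv,w)\). Embed \(N\)
isometrically in some \(\RR^n\). Let \(\pi_N\) be the nearest-point
projection from a tubular neighborhood, and let \(\Pi_q\) be the
orthogonal projection onto \(T_qN\). Then
\(\tau(\phi)=\Delta\phi-A(d\phi,d\phi)\), where \(A\) is the second
fundamental form. The first variation of the energy is
\[
 \delta E(W)=\int_M\pair{d\phi}{dW}\dvol_g
            =-\int_M\pair{\tau(\phi)}{W}\dvol_g .
\]

The closure of the flow of a nonzero Killing field is a torus of
isometries that fixes the zeros of the field. This torus contains
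a circle. On \(N\) it preserves the harmonic form \(\omega\), and
hence \(J\).

Let \(S^1=\RR/2\pi\ZZ\) act on \(M\) by isometries \(\rho_\theta\)
and on \(N\) by holomorphic isometries \(\sigma_\theta\), with
generators \(X\) and \(Y\). One of the two actions will always be
trivial. The induced action
\(\theta\cdot\phi=\sigma_\theta\circ\phi\circ\rho_\theta\) on maps
has generator
\[
 Z(\phi)=d\phi(X)+Y\circ\phi .
\]

\begin{lemma}[Rotating waves]\label{lem:rotating}
Let \(\phi:M\to N\) be smooth and not harmonic, and suppose that
\begin{equation}\label{eq:relative}
 \tau(\phi)=c\,JZ(\phi)
\end{equation}
for a constant \(c\). Then \(u(t)=(-ct)\cdot\phi\) is a periodic
orbit of energy \(E(\phi)\). The stabilizer of \(\phi\) in \(S^1\)
is finite. This stabilizer and the number \(c\) depend only on the
orbit.
\end{lemma}

\begin{proof}
The action preserves \(E\), equation \eqref{eq:relative}, and
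stabilizers. Hence \(\partial_tu=-cZ(u)=J\tau(u)\). Since
\(\tau(\phi)\not\equiv0\), we have \(c\ne0\) and
\(Z(\phi)\not\equiv0\). The remaining assertions follow.
\end{proof}

In particular, suppose that \eqref{eq:relative} has a nonharmonic
\(\ZZ_m\)-invariant solution for arbitrarily large \(m\). Then
these solutions give infinitely many orbits.

In Sections~\ref{sec:surface} and \ref{sec:negative} we have
\(Y=0\), so that \eqref{eq:relative} becomes \eqref{eq:wave}. For a
scalar or vector valued function \(f\) on \(M\) we write
\[
 \bar f=\frac1{2\pi}\int_0^{2\pi}f\circ\rho_\theta\,d\theta .
\]
This averaging is an orthogonal projection both in \(L^2\) and for
the Dirichlet form.

We will need the following two-dimensional estimate.

\begin{lemma}[Rivi\`ere, Sharp--Topping]\label{lem:regularity}
Let \(D\subset\RR^2\) be a disk and \(D'\) the concentric disk of
half the radius. Let \(\phi\in H^1(D,N)\) satisfy
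\(\tau(\phi)=f\) weakly, with \(f\in L^2(D)\). Then
\(\phi\in W^{2,q}_{\mathrm{loc}}(D)\) for all \(q<2\). There are
\(\varepsilon_0,C>0\), depending only on \(N\) and the radius, such
that \(\|\nabla\phi\|_{L^2(D)}\le\varepsilon_0\) implies
\[
 \operatorname{osc}_{D'}\phi
 \le C\bigl(\|\nabla\phi\|_{L^2(D)}+\|f\|_{L^2(D)}\bigr).
\]
\end{lemma}

Indeed, the equation can be written as
\(-\Delta\phi=\Omega\cdot\nabla\phi-f\), with \(\Omega\)
antisymmetric and \(|\Omega|\le C|\nabla\phi|\) \cite{Riviere07}.
For such systems, \cite[Theorem~1.1]{ST13} gives the stated
regularity. When \(\|\Omega\|_{L^2}\) is small, it also bounds the
\(W^{2,3/2}(D')\) norm of the solution by its \(L^1(D)\) norm and
\(\|f\|_{L^{3/2}(D)}\). Apply this to \(\phi\) minus its mean.

\section{Two-dimensional sources and arbitrary targets}
\label{sec:surface}

In this section \(M\) is a surface. Fix \(\Lambda>0\) and a
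positive integer \(m\), and put
\[
 \varepsilon=(\Lambda/m)^{1/2}.
\]
All constants depend only on \(M\), the action, and \(N\). We assume
that \(\varepsilon\) is small in terms of these data. This is the
hypothesis \(m\ge C\Lambda\).

\subsection{Invariant maps and their averages}

The zeros of \(X\) are isolated. Let \(M^\circ\) be their
complement, and set
\[
 r=|X|_g,\qquad g_m=m^2r^{-2}g\quad\text{on }M^\circ .
\]
For \(g_m\), the field \(X/m\) is a unit Killing field on a
surface, and is therefore parallel. Thus \(g_m\) is flat. It is
complete because \(r\) is Lipschitz and vanishes at the removed
points. The universal cover of \((M^\circ,g_m)\) is the Euclidean
plane, with coordinates \((s,y)\) in which \(\partial_y=X/m\).

A \(\ZZ_m\)-invariant map \(\phi\) lifts to a map that is
\(2\pi\)-periodic in \(y\), and \(\bar\phi\) lifts to its mean over
a period. We write \(\phi_y=d\phi(X)/m\). The gradient \(\nabla\)
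and the norms \(\|\cdot\|_q\) refer to \(g_m\). Note that
\begin{equation}\label{eq:conformal}
 \|\nabla\phi\|_2^2=2E(\phi),\qquad
 r^2\dvol_{g_m}=m^2\dvol_g .
\end{equation}

\begin{lemma}\label{lem:average}
Let \(\phi\in H^1(M,N)\) be \(\ZZ_m\)-invariant, with
\(E(\phi)\le2\Lambda\). Then
\begin{equation}\label{eq:cell}
 \int_{s_0-20}^{s_0+20}\int_0^{2\pi}|\nabla\phi|^2\,dy\,ds
 \le C\varepsilon^2\qquad\text{for all }s_0\in\RR,
\end{equation}
and
\begin{equation}\label{eq:average}
 \dist(\bar\phi,N)\le C\varepsilon,\qquad
 \|\phi-\bar\phi\|_2\le\|\phi_y\|_2,\qquad
 \|\phi-\bar\phi\|_4^2\le C\varepsilon\Lambda^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The complete flat surface \((M^\circ,g_1)\) has positive
injectivity radius. Rescaling by \(m\), we see that the rectangle
\([s_0-20m,s_0+20m]\times[0,2\pi m]\) covers each point of
\((M^\circ,g_m)\) at most \(C\) times. The energy in this rectangle
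is therefore at most \(C\Lambda\). The rectangle contains \(m\)
translates of the domain of integration in \eqref{eq:cell}, with
disjoint interiors and equal energies. This proves \eqref{eq:cell}.

For \(x\in M^\circ\), let \(e(x)\) be the integral of
\(|\nabla\phi|^2\) over the disk of radius \(20\) about a lift of
\(x\). By \eqref{eq:cell} and Fubini's theorem,
\[
 e\le C\varepsilon^2,\qquad
 \int_{M^\circ}e\dvol_{g_m}=400\pi\|\nabla\phi\|_2^2\le C\Lambda .
\]
Let \(Q\) be the coordinate square of side \(2\pi\) centered at
that lift, and let \(a\) be the mean of \(\phi\) over \(Q\). The
Poincar\'e--Sobolev inequality, and integration of
\(\partial_s\bar\phi\), give
\[
 \|\phi-a\|_{L^4(Q)}+\sup_Q|\bar\phi-a|\le Ce(x)^{1/2}.
\]
Since \(\phi\) takes values in \(N\), the first inequality in
\eqref{eq:average} follows. Moreover, the integral of
\(|\phi-\bar\phi|^4\) over the unit disk about the lift is at most
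\(Ce(x)^2\). Integrating in \(x\) yields
\(\|\phi-\bar\phi\|_4^4\le C\varepsilon^2\Lambda\). The second
inequality is Wirtinger's inequality in \(y\).
\end{proof}

For such a map we can thus define the \emph{center}
\[
 p=\pi_N\circ\bar\phi\in H^1(M,N).
\]
It is constant along the orbits and satisfies
\begin{equation}\label{eq:center}
 |\phi-p|\le2|\phi-\bar\phi|,\qquad E(p)\le CE(\phi).
\end{equation}

\subsection{A truncated area functional}

Let \(3R\) be smaller than the injectivity radius of \(N\). For
\(p\in N\), take the primitive of \(\omega\) on the geodesic ball
\(B(p,3R)\) given by the radial homotopy formula in normal
coordinates. Multiply it by a fixed cutoff function of the distance
to \(p\) that equals one on \(B(p,2R)\). This gives one-forms
\(\eta_p\) on \(N\), depending smoothly on \(p\), with
\(d\eta_p=\omega\) on \(B(p,2R)\). In normal coordinates \(v\), the
leading term of \(\eta_p\) is \(\frac12\omega_p(v,\cdot)\).
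Consequently, for all \(p,q\in N\) and \(w\in T_qN\),
\begin{equation}\label{eq:eta}
 |\eta_p(w)|\le C|q-p||w|,\qquad
 \bigl|d\eta_p\bigl(\Pi_q(q-p),w\bigr)-2\eta_p(w)\bigr|
 \le C|q-p|^2|w| .
\end{equation}
For \(\phi\) as in Lemma~\ref{lem:average}, with center \(p\), define
\begin{equation}\label{eq:truncated}
 \cP(\phi)=\int_{M^\circ}r^2\,\eta_p(\phi_y)\dvol_{g_m}
          =m\int_M\eta_p\bigl(d\phi(X)\bigr)\dvol_g .
\end{equation}
By \eqref{eq:average}--\eqref{eq:eta},
\begin{equation}\label{eq:P-bound}
 |\cP(\phi)|\le C\|\phi_y\|_2^2 .
\end{equation}

We call \(W\in H^1\cap L^\infty(M,\RR^n)\) a \emph{variation field}
if it is tangent to \(N\) along \(\phi\). The corresponding
variation is \(\pi_N(\phi+tW)\).

\begin{lemma}\label{lem:variation}
The functional \(\cP\) is sequentially weakly continuous in
\(H^1(M)\). If \(\phi\) is \(\ZZ_m\)-invariant and
\(E(\phi)\le\Lambda\), then the following hold.
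\begin{itemize}
\item[(i)] There is a \(\ZZ_m\)-invariant tangent field \(F\)
along \(\phi\), with
\(|F|\le C\bigl(|\phi_y|+\overline{|\phi_y|}\bigr)\), such that
\[
 \delta\cP(W)=-\int_{M^\circ}r^2\pair FW\dvol_{g_m}
\]
for every \(\ZZ_m\)-invariant variation field \(W\).
\item[(ii)] If \(\phi(x)\in B(p(x),R)\) for almost every \(x\),
then \(F=J\phi_y\).
\item[(iii)] The field \(W_0=\Pi_\phi(\phi-p)\) satisfies
\[
 |\delta E(W_0)|\le C\Lambda,\qquad
 |\delta\cP(W_0)-2\cP(\phi)|\le C\varepsilon\Lambda .
\]
\end{itemize}
\end{lemma}

\begin{proof}
If \(\phi_j\rightharpoonup\phi\) in \(H^1(M)\), then the maps and
their centers converge in \(L^2(M)\). In the last integral of
\eqref{eq:truncated}, the weakly convergent field \(d\phi_j(X)\) is
thus paired with a strongly convergent coefficient. This proves
continuity.

Along the variation with field \(W\), the center has velocity
\(\dot p=(d\pi_N)_{\bar\phi}(\overline W)\). Let
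\(\partial_{\dot p}\eta_p\) be the corresponding derivative of the
family of one-forms. Since \(r\), \(p\) and \(\dot p\) are constant
along the orbits, integration by parts on almost every orbit gives
\begin{equation}\label{eq:first-variation}
 \delta\cP(W)=\int_{M^\circ}r^2
 \bigl[d\eta_p(W,\phi_y)+(\partial_{\dot p}\eta_p)(\phi_y)\bigr]
 \dvol_{g_m}.
\end{equation}
The second term in brackets has the form \(\pair{V}{\overline W}\)
with \(|V|\le C|\phi_y|\). Under the integral it may be replaced by
\(\pair{\overline V}{W}\). This proves (i).

Under the hypothesis of (ii), the first term is
\(\omega(W,\phi_y)=-\pair{J\phi_y}{W}\). The form
\(\partial_{\dot p}\eta_p\) is closed on \(B(p,R)\), because
\(d\eta_{p'}=\omega\) there for all \(p'\) near \(p\). Its integral
over a loop in this ball vanishes. Hence the second term does not
contribute.

The bound on \(\delta E(W_0)\) follows from
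\(|\nabla W_0|\le C(|\nabla\phi|+|\nabla p|)\) and
\eqref{eq:center}. Since \(W_0=\phi-p+O(|\phi-p|^2)\), we have
\[
 \overline{W_0}=\bar\phi-p+O\bigl(\overline{|\phi-p|^2}\bigr).
\]
The projection \(\pi_N\) is constant along the normal line through
\(p\) and \(\bar\phi\), so \((d\pi_N)_{\bar\phi}(\bar\phi-p)=0\).
Thus \(|\dot p|\le C\,\overline{|\phi-p|^2}\) for \(W=W_0\).
Inserting this and \eqref{eq:eta} in \eqref{eq:first-variation},
we obtain
\[
 |\delta\cP(W_0)-2\cP(\phi)|
 \le C\|\phi-p\|_4^2\,\|\phi_y\|_2\le C\varepsilon\Lambda
\]
by \eqref{eq:average} and \eqref{eq:center}.
\end{proof}

\subsection{Maximizing the area at given energy}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Let \(\mathcal S\) be the set of \(\ZZ_m\)-invariant maps in
\(H^1(M,N)\) with energy at most \(\Lambda\).

\medskip
\noindent\textbf{Step 1: Find a maximizer with large area.}
Fix a tube \(I\times S^1\) of free orbits, with angular coordinate
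\(\theta\), and a nonzero function \(\chi\in C_c^\infty(I)\). Fix
also a point \(q\in N\) and a unit vector \(\xi\in T_qN\). For small
\(a>0\), the map
\begin{equation}\label{eq:competitor}
 \psi=\exp_q\bigl(a\chi\,(\cos(m\theta)\,\xi
                       +\sin(m\theta)\,J\xi)\bigr)
\end{equation}
is \(\ZZ_m\)-invariant and has \(E(\psi)\le C_1a^2m^2\). Choose
\(a^2=\Lambda/(C_1m^2)\). Then \(a\le C\varepsilon\) and
\(\psi\in\mathcal S\). The map and its center stay within \(Ca\) of
\(q\), and one period in \(y\) bounds a disk of symplectic area
\(\pi a^2\chi^2(1+O(a))\). By Stokes' theorem and
\eqref{eq:conformal},
\[
 \cP(\psi)=\frac{m^2a^2}2\bigl(1+O(a)\bigr)\int_M\chi^2\dvol_g
 \ge c_1\Lambda
\]
for a constant \(c_1>0\).

The set \(\mathcal S\) is sequentially weakly compact. By
Lemma~\ref{lem:variation}, the functional \(\cP\) attains its maximum
on \(\mathcal S\) at a map \(\phi\). For small \(\varepsilon\),
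\begin{equation}\label{eq:lower}
 \cP(\phi)\ge c_1\Lambda,\qquad \delta\cP(W_0)\ge c_1\Lambda .
\end{equation}

\medskip
\noindent\textbf{Step 2: Determine the energy and bound the multiplier.}
If \(E(\phi)<\Lambda\), a variation along \(W_0\) would increase
\(\cP\) within \(\mathcal S\). Hence \(E(\phi)=\Lambda\).

The linear forms \(\delta E\) and \(\delta\cP\) on
\(\ZZ_m\)-invariant variation fields are dependent, since otherwise
some variation would decrease \(E\) and increase \(\cP\). Therefore
\begin{equation}\label{eq:EL}
 \delta E(W)=-\mu\int_{M^\circ}r^2\pair FW\dvol_{g_m},\qquad
 \mu=\frac{\delta E(W_0)}{\delta\cP(W_0)} .
\end{equation}
By \eqref{eq:lower} and Lemma~\ref{lem:variation}(iii), we have
\(|\mu|\le C\). Averaging \(W\) over \(\ZZ_m\) changes neither side
of the first identity in \eqref{eq:EL}. It therefore holds for all
variation fields on \(M\).

\medskip
\noindent\textbf{Step 3: Remove the truncation.}
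On the plane, the lift of \(\phi\) satisfies
\(\tau(\phi)=\mu r^2F\) weakly. By \eqref{eq:cell} and
Lemma~\ref{lem:variation}(i), both \(\nabla\phi\) and \(\mu r^2F\)
have \(L^2\) norm at most \(C\varepsilon\) on every disk of radius
\(20\). The concentric disk of radius \(10\) contains a full period
in \(y\). Lemma~\ref{lem:regularity} therefore gives
\begin{equation}\label{eq:sup}
 \sup_{M^\circ}|\phi-\bar\phi|\le C\varepsilon .
\end{equation}
By \eqref{eq:center} and Lemma~\ref{lem:variation}(ii), it follows
that \(F=J\phi_y\). In view of \eqref{eq:conformal}, identity
\eqref{eq:EL} now says that \(\phi\) is a weak solution of
\eqref{eq:wave} on all of \(M\), with
\[
 c=\mu m .
\]
Apply the first assertion of Lemma~\ref{lem:regularity} in
isothermal charts of \(M\), including charts at the zeros of \(X\).
It gives \(d\phi\in L^q\), and hence \(\Delta\phi\in L^q\), for all
finite \(q\). The \(L^q\) and Schauder estimates then show that
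\(\phi\) is smooth.

\medskip
\noindent\textbf{Step 4: Bound the speed from below.}
Multiply the equation
\(\Delta\phi=A(d\phi,d\phi)+cJd\phi(X)\) by \(\phi-\bar\phi\) and
integrate over \(M\). With \eqref{eq:conformal},
\eqref{eq:average} and \eqref{eq:sup}, this gives
\[
 \|\phi_y\|_2^2\le\|\nabla(\phi-\bar\phi)\|_2^2
 =\int_M\pair{d\phi}{d(\phi-\bar\phi)}\dvol_g
 \le C(\varepsilon+|\mu|)\Lambda .
\]
By \eqref{eq:P-bound} and \eqref{eq:lower}, the left-hand side is
at least \(\Lambda/C\). For small \(\varepsilon\) we conclude that
\(|\mu|\ge1/C\) and \(\phi_y\not\equiv0\). Thus \(\phi\) is not
harmonic, and Lemma~\ref{lem:rotating} gives a periodic orbit of
energy \(\Lambda\). By \(\ZZ_m\)-invariance it has the period
\(2\pi/(m|c|)\le Cm^{-2}\). Letting \(m\to\infty\) gives infinitely
many orbits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fibration}]
Let \(f:M\to\Sigma\) be the submersion. Its fibers are minimal, so
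they have a common volume \(v\), and
\(\tau(\phi\circ f)=\tau(\phi)\circ f\) for every map
\(\phi:\Sigma\to N\). Composition with \(f\) thus sends distinct
periodic orbits of energy \(\Lambda/v\) to distinct periodic orbits
of energy \(\Lambda\). For the examples, use the Hopf fibration and
the quotient by a subtorus of codimension two.
\end{proof}

\section{Negatively curved targets and given homotopy classes}
\label{sec:negative}

Now \(M\) has any dimension, and the sectional curvature of \(N\)
is at most \(-b^2<0\). By Eells--Sampson \cite{ES64} and Hartman
\cite{Hartman67}, every class \(\mathfrak h\) contains a harmonic
map, and all harmonic maps in \(\mathfrak h\) have energy
\(E_*(\mathfrak h)\). It therefore suffices to solve
\eqref{eq:wave} on each higher level, since a solution there cannot
be harmonic.

\subsection{The mean relative area}

For smooth \(\phi\in\mathfrak h\) and \(x\in M\), consider the loop
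\(\gamma_x(\theta)=\phi(\rho_\theta x)\). Its free homotopy class
\(\mathfrak c\) depends only on \(\mathfrak h\). Let \(\gamma_*\)
be the closed geodesic in \(\mathfrak c\), or a constant loop if
\(\mathfrak c\) is trivial. For a smooth loop
\(\gamma\in\mathfrak c\), set
\[
 \cA(\gamma)=\int_{[0,1]\times S^1}H^*\omega ,
\]
where \(H\) is a homotopy from \(\gamma_*\) to \(\gamma\).

This number is independent of \(H\), by the argument used for
curvature area in \cite[Section~6.1]{JZ26}. Two homotopies form a
map of a torus into \(N\). The image of its fundamental group is
cyclic by Preissmann's theorem \cite{Preissmann43}. Since \(N\) is
aspherical, the map factors up to homotopy through a circle, and
its symplectic area is zero.

Define
\[
 P(\phi)=\frac1{2\pi}\int_M\cA(\gamma_x)\dvol_g(x).
\]
This functional is continuous in the \(C^1\) topology. Since
\(\rho_\theta\) preserves volume, its first variation is
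\begin{equation}\label{eq:dP}
 \delta P(W)=\int_M\omega\bigl(W,d\phi(X)\bigr)\dvol_g
            =-\int_M\pair{Jd\phi(X)}{W}\dvol_g .
\end{equation}
In this section \(\|\cdot\|\) denotes the \(L^2\) norm on
\((M,g)\) or on \(S^1\).

\begin{lemma}\label{lem:area}
Every smooth \(\phi\in\mathfrak h\) satisfies
\begin{equation}\label{eq:area-bound}
 |P(\phi)|\le C\|\phi-\bar\phi\|^{1/2}\|d\phi\|^{3/2}.
\end{equation}
If \(\mathfrak c\) is nontrivial, then also
\(1\le C\|\phi-\bar\phi\|\,\|d\phi\|\).
\end{lemma}

\begin{proof}
We first recall the linear isoperimetric bound
\(|\cA(\gamma)|\le L(\gamma)/b\), where \(L\) is length; compare
\cite{Gromov91}. Lift \(\gamma\) to the universal cover. If
\(\mathfrak c\) is trivial, join the lift to one of its points by
geodesics. Otherwise, join it by perpendicular geodesics to the
axis of the corresponding deck transformation. The remaining
homotopy within the axis has zero area.

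Parametrize one of these geodesics by arc length \(t\in[0,D]\),
ending on \(\gamma\). Let \(f\) be the norm of the normal part of
the Jacobi field of the family. Then \(f'(0)\ge0\), and
\(f''\ge b^2f\) in the sense of distributions. Hence
\(f(t)/\cosh bt\) is nondecreasing, and
\(\int_0^Df\,dt\le f(D)/b\le|\gamma'|/b\). Integration along
\(\gamma\) proves the bound.

If the Euclidean diameter of \(\gamma\) is below a fixed constant,
then \(\gamma\) lies in a convex ball. In that case \(\mathfrak c\)
is trivial and \(D\le C\diam\gamma\). Thus in all cases
\[
 |\cA(\gamma)|\le C\diam(\gamma)\,L(\gamma),
\]
and \(\diam\gamma\ge1/C\) when \(\mathfrak c\) is nontrivial. If
\(\bar\gamma\) is the mean of \(\gamma\) in \(\RR^n\), then
\[
 (\diam\gamma)^2\le C\|\gamma-\bar\gamma\|\,\|\gamma'\|,\qquad
 L(\gamma)\le C\|\gamma'\| .
\]
Both assertions follow by taking \(\gamma=\gamma_x\), integrating
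over \(M\), and applying H\"older's inequality.
\end{proof}

\begin{lemma}[Waves of large speed]\label{lem:fast}
Let \(\phi_j\) be smooth solutions of \eqref{eq:wave} with bounded
energy and speeds \(c_j\to\infty\). Then
\(\|\phi_j-\bar\phi_j\|\to0\).
\end{lemma}

\begin{proof}
It suffices to treat a subsequence that converges to a map
\(\phi\), weakly in \(H^1\) and strongly in \(L^2\). For smooth
\(\zeta:M\to\RR^n\), the quantity
\[
 c_j\int_M\pair{Jd\phi_j(X)}{\zeta}\dvol_g
 =-\int_M\bigl(\pair{d\phi_j}{d\zeta}
       +\pair{A(d\phi_j,d\phi_j)}{\zeta}\bigr)\dvol_g
\]
is bounded in \(j\). The matrices \(J\Pi_{\phi_j}\) converge in
\(L^2\), and \(d\phi_j(X)\) converges weakly. Dividing by \(c_j\)
and passing to the limit gives \(Jd\phi(X)=0\). Hence
\(\phi=\bar\phi\), which proves the lemma.
\end{proof}

\subsection{A heat flow with energy-dependent drift}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
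A map in \(\mathfrak h\) of energy \(E_*(\mathfrak h)\) is harmonic.
The condition \(\Lambda>E_*(\mathfrak h)\) is therefore necessary.
Assume now that it holds.

\medskip
\noindent\textbf{Step 1: Choose an initial map and a maximal speed.}
Let \(\phi_*\in\mathfrak h\) be harmonic. If \(\mathfrak c\) is
nontrivial, put \(\psi=\phi_*\).

Suppose that \(\mathfrak c\) is trivial. The Jacobi field
\(d\phi_*(X)\) is parallel, by the second variation formula and the
sign of the curvature. The loops \(\gamma_x\) of \(\phi_*\) are
thus contractible closed geodesics, and hence constant. So
\(\phi_*\) is invariant under the circle. Fix any integer
\(m\ge1\) and a tube \(B\times S^1\) of free orbits. Define
\(\psi\) by \eqref{eq:competitor}, with \(q\) replaced by
\(\phi_*\), with \(\xi\) an invariant unit section of
\(\phi_*^*TN\) over the tube, and with
\(0\not\equiv\chi\in C_c^\infty(B)\). Its loops have area
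\(m\pi a^2\chi^2(1+O(a))\). For small \(a\), the map
\(\psi\in\mathfrak h\) is therefore \(\ZZ_m\)-invariant, with
\(P(\psi)>0\) and \(E(\psi)<\Lambda\).

In both cases there is a number \(K>0\) such that \eqref{eq:wave}
with \(c=K\) has no solution \(\phi\in\mathfrak h\) satisfying
\begin{equation}\label{eq:trap}
 E(\phi)\le\Lambda,\qquad P(\phi)\ge P(\psi)-\Lambda/K .
\end{equation}
Otherwise we could let \(K\to\infty\), and Lemma~\ref{lem:fast}
would give \(\|\phi-\bar\phi\|\to0\) for the corresponding
solutions. If \(\mathfrak c\) is nontrivial, this contradicts
Lemma~\ref{lem:area}. If \(\mathfrak c\) is trivial, then
\eqref{eq:area-bound} gives \(P(\phi)\to0\), contradicting
\(P(\psi)>0\).

\medskip
\noindent\textbf{Step 2: Solve the flow for all time.}
Let \(0<\beta<\Lambda-E(\psi)\). Choose a smooth function
\(\kappa:\RR\to[0,K]\) that equals \(K\) on
\((-\infty,\Lambda-\beta]\), is positive on \((-\infty,\Lambda)\),
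and vanishes at \(\Lambda\). Consider
\begin{equation}\label{eq:heat}
 \partial_t\phi=\tau(\phi)-c(t)\,Jd\phi(X),\qquad
 c(t)=\kappa\bigl(E(\phi(t))\bigr),\qquad \phi(0)=\psi .
\end{equation}
The term added to the harmonic map heat flow is tangent to \(N\)
and locally Lipschitz from \(C^1\) to \(C^0\). The usual contraction
argument gives a unique smooth solution, which continues as long as
\(|d\phi|\) stays bounded. By uniqueness, it retains any
\(\ZZ_m\)-invariance of \(\psi\).

While \(E<\Lambda\), we have
\[
 \frac{dE}{dt}
 =-\|\tau(\phi)\|^2+c\int_M\pair{\tau(\phi)}{Jd\phi(X)}\dvol_g
 \le\frac{c^2}4\|d\phi(X)\|^2\le C'(\Lambda-E),
\]
where \(C'\) depends on \(\kappa\) and \(\Lambda\). Thus
\(E<\Lambda\) at all times.

For \(e=\frac12|d\phi|^2\), the Bochner formula, the sign of the
target curvature, and \(0\le c\le K\) give
\[
 (\partial_t-\Delta)e
 \le-|\nabla d\phi|^2+Ce
    +CK\bigl(|\nabla d\phi||d\phi|+|d\phi|^2\bigr)
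 \le C(1+K^2)\,e .
\]
By the maximum principle the solution exists for all time.
Comparison with the heat kernel gives
\(\sup_Me(t)\le C_KE(\phi(t-1))\le C_K\Lambda\) for \(t\ge1\).
Hence \((\partial_t-\Delta)\phi\) is bounded, and linear parabolic
estimates yield, for a fixed \(\alpha\in(0,1)\),
\begin{equation}\label{eq:C1a}
 \sup_{t\ge2}\|\phi(t)\|_{C^{1,\alpha}}\le C(K,\Lambda).
\end{equation}
This constant does not depend on \(\beta\).

\medskip
\noindent\textbf{Step 3: Pass to a limit near the prescribed level.}
For \(0\le s<\Lambda\), put \(G(s)=\int_0^s\kappa(s')^{-1}ds'\ge0\).
By \eqref{eq:dP} and \eqref{eq:heat},
\[
 \frac d{dt}\bigl[G(E(\phi))-P(\phi)\bigr]
 =-\frac1{c(t)}\|\partial_t\phi\|^2
 \le-\frac1K\|\partial_t\phi\|^2 .
\]
Since \(G(E(\psi))=E(\psi)/K\), every \(\phi(t)\) satisfies
\eqref{eq:trap}. By \eqref{eq:area-bound}, \(P\) is bounded along
the flow. It follows that
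\(\int_0^\infty\|\partial_t\phi\|^2dt<\infty\).

Choose \(t_j\to\infty\) with \(\|\partial_t\phi(t_j)\|\to0\). By
\eqref{eq:C1a}, a subsequence of \(\phi(t_j)\) converges in \(C^1\)
to a map \(\phi_\beta\in\mathfrak h\). This map solves
\eqref{eq:wave} weakly with
\(c=c_\beta:=\kappa(E(\phi_\beta))\), and is smooth by elliptic
regularity. It satisfies \eqref{eq:trap}, so \(c_\beta\ne K\) by
Step~1. The choice of \(\kappa\) then forces
\[
 \Lambda-\beta<E(\phi_\beta)\le\Lambda .
\]

\medskip
\noindent\textbf{Step 4: Attain the level.}
Let \(\beta\to0\). The maps \(\phi_\beta\) obey the bound
\eqref{eq:C1a}, and \(c_\beta\in[0,K]\). A subsequence thus
converges in \(C^1\) to a smooth solution \(\phi\in\mathfrak h\) of
\eqref{eq:wave} with \(E(\phi)=\Lambda\). It is not harmonic, since
\(\Lambda>E_*(\mathfrak h)\). Lemma~\ref{lem:rotating} gives the
periodic orbit. If \(\mathfrak c\) is trivial, then \(\phi\) is
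\(\ZZ_m\)-invariant for the arbitrary integer \(m\) of Step~1, and
we obtain infinitely many orbits.
\end{proof}

\section{Low energy levels in arbitrary dimension}\label{sec:low}

The last proof applies to \eqref{eq:relative} the variational
reduction used by Weinstein \cite{Weinstein73} and Moser
\cite{Moser76} near an equilibrium. Here the equilibria form a
compact manifold of constant maps, and the base point is one of the
variables.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
In case (a), take an effective circle action on \(M\) and put
\(Y=0\). In case (b), take a nontrivial circle action on \(N\) with
a fixed point and put \(X=0\). Let \(N_0\) be a component of the
zero set of \(Y\). It is a closed submanifold with
\(T_pN_0=\ker(\nabla Y)_p\), and it equals \(N\) in case (a).

On maps close to a constant map into \(N_0\), there is a smooth
functional \(P\) that vanishes on these constants and satisfies
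\[
 \delta P(W)=-\int_M\pair{JZ(\phi)}{W}\dvol_g .
\]
In case (a), take \(P(\phi)=\int_M\eta(d\phi(X))\dvol_g\), where
\(\eta\) is any primitive of \(\omega\) on a small convex ball
containing the image. In case (b), the closed form
\(\omega(\cdot,Y)\) vanishes along \(N_0\). Near \(N_0\) it
therefore has a primitive \(H\) with \(H|_{N_0}=0\), and we take
\(P(\phi)=\int_MH\circ\phi\dvol_g\). In both cases the critical
points of \(E-cP\) are the solutions of \eqref{eq:relative}.

\medskip
\noindent\textbf{Step 1: Choose a linear frequency.}
At the constant map \(p\in N_0\), the linearization of
\(\tau-cJZ\) acts on functions \(M\to T_pN\) as
\[
 \Delta+cB_p,\qquad B_p=-J\bigl(X+(\nabla Y)_p\bigr).
\]
The operator \(B_p\) is self-adjoint and commutes with \(\Delta\).
Its eigenvalues are the integer weights of the circle action. Up to
a unitary identification of tangent spaces, it does not depend on
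\(p\).

Some nonzero weight \(w\) has an infinite-dimensional weight space.
In case (a) this is seen from functions supported in a tube of free
orbits. In case (b), use functions with values in a nonzero weight
space of \(T_pN\). On this space \(-\Delta\) has infinitely many
distinct positive eigenvalues \(\lambda\). Fix one of them, put
\(c_0=\lambda/w\), and decompose orthogonally
\[
 \ker(\Delta+c_0B_p)=T_pN_0\oplus\cK_p,\qquad
 L^2(M,T_pN)=T_pN_0\oplus\cK_p\oplus\cW_p .
\]
By ellipticity, the spaces \(\cK_p\) form a vector bundle \(\cK\)
over \(N_0\) of finite positive rank. They contain no nonzero
constants, so \(Q(k)=\frac12\int_M|dk|^2\dvol_g\) is positive
definite on them. The operator \(\Delta+cB_p\) preserves the
decomposition, and equals \((1-c/c_0)\Delta\) on \(\cK_p\). For
\(c\) near \(c_0\), it is an isomorphism from
\(\cW_p\cap C^{2,\alpha}\) to \(\cW_p\cap C^{0,\alpha}\).

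\medskip
\noindent\textbf{Step 2: Reduce to finite dimensions.}
The map \((p,v)\mapsto\exp_pv\), with
\(v\in\cK_p\oplus(\cW_p\cap C^{2,\alpha})\), is a local
diffeomorphism into \(C^{2,\alpha}(M,N)\) near \(v=0\). For small
\(k\in\cK_p\) and \(c\) near \(c_0\), the implicit function theorem
gives a unique small \(z=z(p,k,c)\in\cW_p\cap C^{2,\alpha}\) such
that the derivative of \(v\mapsto(E-cP)(\exp_pv)\) at \(v=k+z\)
vanishes on \(\cW_p\). The function \(z\) is smooth. It is
\(O(|k|^2)\), because the linearization preserves \(\cK_p\). Put
\[
 \phi=\exp_p(k+z),\qquad f(p,k,c)=(E-cP)(\phi).
\]
Then
\begin{equation}\label{eq:reduced}
 f=\Bigl(1-\frac c{c_0}\Bigr)Q(k)+O(|k|^3),\qquad
 \partial_cf=-P(\phi).
\end{equation}
If \((p,k)\) is a critical point of \(f(\cdot,\cdot,c)\) on
\(\cK\), then the derivative of \(E-cP\) vanishes both along the
graph of \(z\) and along \(\cW_p\). In that case \(\phi\) solves
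\eqref{eq:relative}.

\medskip
\noindent\textbf{Step 3: Prescribe the energy.}
Write \(\Lambda=\varepsilon^2\) and \(\nu_0=1/c_0\). For
\(\xi\in\cK_p\) with \(Q(\xi)<2\) and \(\nu\) near \(\nu_0\), define
\[
 \Psi_\varepsilon(p,\xi,\nu)
 =\nu\bigl(1-\varepsilon^{-2}f(p,\varepsilon\xi,1/\nu)\bigr).
\]
By \eqref{eq:reduced}, we have
\(\partial_\nu\Psi_\varepsilon=1-\varepsilon^{-2}E(\phi)\). A
critical point of \(\Psi_\varepsilon\) thus gives a solution of
\eqref{eq:relative} with \(c=1/\nu\) and energy exactly
\(\Lambda\). Again by \eqref{eq:reduced}, the function
\(\Psi_\varepsilon\) extends smoothly to \(\varepsilon=0\), with
\[
 \Psi_0=\nu_0+(\nu-\nu_0)\bigl(1-Q(\xi)\bigr).
\]
Let \(S=\{Q=1\}\subset\cK\), and write \(\xi=\sqrt s\,\zeta\) with
\(\zeta\in S\). The Hessian of \(\Psi_0\) in \((s,\nu)\) at
\((1,\nu_0)\) is nondegenerate. Since \(S\) is compact, for all
small \(\varepsilon\) the equations
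\(\partial_s\Psi_\varepsilon=\partial_\nu\Psi_\varepsilon=0\)
determine \((s,\nu)\) near \((1,\nu_0)\) as a smooth function on
\(S\). A maximum point of \(\Psi_\varepsilon\) on the graph of this
function is a critical point of \(\Psi_\varepsilon\).

The resulting solution \(\phi\) is smooth by elliptic regularity,
and it is null-homotopic. Its speed \(c\) tends to \(c_0\ne0\) as
\(\varepsilon\to0\), and
\[
 Z(\phi)=\varepsilon JB_p\xi+O(\varepsilon^2)\not\equiv0 ,
\]
since \(B_p\) is invertible on \(\cK_p\). Hence \(\phi\) is not
harmonic, and it generates a periodic orbit.

Finally, carry out this construction for \(\ell\) different
eigenvalues \(\lambda\). For small \(\Lambda\) the corresponding
speeds are different, so the orbits are distinct by
Lemma~\ref{lem:rotating}.
\end{proof}

\end{document}
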